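\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Equal Spacing Is Best for Sampling Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a polynomial of degree $n$ is bounded by $1$ at $N>n$ points of the unit
circle, then it is bounded on the whole circle. We show that the bound is
smallest exactly when the points are equally spaced. For $N=n+1$ this is a
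conjecture of Erd\H{o}s, settled in 1978--80; for general $N$ it was known
only in order of magnitude. We also find the best $N$ points on an interval,
by extending the equioscillation theorem of Kilgore, de Boor, and Pinkus to
every $N>n$. As a consequence of the result on the circle, an arithmetic
progression has the smallest sampling constant in the Bernstein space among
all sets of the same lower density.
\end{abstract}

\maketitle

\section{Introduction}

If a polynomial of degree $n$ is bounded by $1$ at $N>n$ points of a circle
or an interval, then it cannot be very large between those points. How large
it can be depends on where the points, or \emph{nodes}, are placed. In this
paper we determine the best placement, for every $n$ and $N$. The underlying
principle is that no rearrangement of the nodes can lower the bound in one
gap without raising it in another. On the circle it follows that equal
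spacing is best. The theorems are stated in Section~\ref{sec:results}.

The case $N=n+1$ is the classical problem of minimizing the Lebesgue constant
of Lagrange interpolation. Bernstein~\cite{Be} conjectured that the best
nodes are those for which the Lebesgue function has the same maximum in every
gap, and Erd\H{o}s~\cite{Er} made related conjectures. These were proved by
Kilgore~\cite{Ki} and by de Boor and Pinkus~\cite{dBP}. The conjecture of
Erd\H{o}s that the roots of unity are the best nodes on the circle was then
completed in~\cite{Br,BP}. There are many extensions to weighted
interpolation, see~\cite{NSR,RSz} and their references, in which the number
of nodes still equals the dimension of the space. Our subject is what happens
when there are more nodes than that.

\subsection{The maximum in a gap}\label{sec:example}
Consider polynomials of degree at most $n$ which are bounded by $1$ at the
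nodes on the circle, and let $K$ be the largest modulus they attain in a given
gap of angular length $g$. If $n=1$ then $K=\sec(g/4)$. Some gap has length
at least $2\pi/N$, so equal spacing is best.

For larger $n$ the distant nodes also matter. If $n=2$ then
\begin{equation}
K=1+\frac{2\,(1-\cos(g/2))}{\cos(g/2)+\cos\theta},
\end{equation}
where $\theta$ is the angular distance from the point opposite the middle of
the gap to the nearest node. This example shows the two difficulties which
are absent when $N=n+1$. Each gap selects its own $n+1$ nodes, so different
gaps lead to different interpolation problems. And the selection jumps as the
nodes move, so $K$ is not a differentiable function of the nodes. For even
$N$, differentiability fails at equal spacing itself.

Both difficulties are handled by one observation. In suitable coordinates
$w_i$, one for each gap, a small motion of the nodes changes the maximum in
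the $j$th gap by
\begin{equation}\label{eq:idea}
\sum_{i\ne j} m_{ji}(w_i-w_j),\qquad m_{ji}\ge0 .
\end{equation}
The weights depend on which nodes the gaps have selected, but the coordinates
do not. So the maximum cannot go up where $w$ is largest, and it cannot go
down where $w$ is smallest, whatever the selections are.

Our outline follows the work on $N=n+1$. The formula for the derivative of a
gap maximum, and the idea of studying the derivative of one extremal
polynomial at the peaks of the others, come from~\cite{Ki,dBP}. The plan of
showing that the differences of the gap maxima are global coordinates is that
of de Boor and Pinkus. The new steps are the comparison of extremal
polynomials which interpolate at different sets of nodes, and the use
of~\eqref{eq:idea} to pass through the points of nondifferentiability.

After stating the results, we describe the extremal polynomials in
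Section~\ref{sec:extremal} and prove~\eqref{eq:idea} in
Section~\ref{sec:moving}. The main theorem is proved in
Section~\ref{sec:proof}. Those three sections treat the circle and the
interval together. In Section~\ref{sec:line} we pass from the circle to the
real line.

\section{Equal spacing is best}\label{sec:results}

Write $\|f\|_S=\sup_S|f|$, and write $\|f\|$ for the supremum over the whole
circle, interval, or line.

\subsection{Nodes on a circle}
For a set $S$ of $N>n\ge1$ points on the unit circle, let $C(S,n)$ be the
least constant such that
$$
\|P\|\le C(S,n)\,\|P\|_S
$$
for all complex polynomials $P$ of degree at most $n$. Let $U_N$ be the set
of $N$th roots of unity.

A good deal is known about $U_N$. Rakhmanov and Shekhtman~\cite{RS} showed
that $C(U_N,n)$ has the order of magnitude $1+\log\frac{N}{N-n}$. There is
also the bound
\begin{equation}\label{eq:sec}
C(U_N,n)\le\sec\frac{\pi n}{2N},
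\end{equation}
see Dubinin~\cite{Du}, and Ehlich and Zeller~\cite{EZ} for an early result of
this kind. For arbitrary $S$, a lower bound of the same logarithmic order was
obtained by Olevskii and Ulanovskii~\cite{OU}.

The natural conjecture, which to the best of our knowledge goes back
to~\cite{RS}, is that no set does better than $U_N$. We prove it.

\begin{theorem}\label{thm:circle}
If $N>n\ge1$ and $S$ is a set of $N$ points on the unit circle, then
$$
C(S,n)\ge C(U_N,n),
$$
with equality only if $S$ is a rotation of $U_N$.
\end{theorem}

The proof does not require the value of $C(U_N,n)$. When $n$ divides $N$ that
value is elementary, and we obtain

\begin{corollary}
If $S$ has $mn$ points, where $m\ge2$ is an integer, then
$C(S,n)\ge\sec(\pi/2m)$. Equality holds if and only if the points are equally
spaced.
\end{corollary}

\begin{proof}
The polynomial $z^n+e^{i\pi/m}$ has norm $2$ on the circle and norm
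$2\cos(\pi/2m)$ on $U_{mn}$. So~\eqref{eq:sec} is an equality, and
Theorem~\ref{thm:circle} applies.
\end{proof}

\subsection{Equal maxima in all the gaps}\label{sec:setup}
Theorem~\ref{thm:circle} is a consequence of a statement about the individual
gaps, which also holds on an interval. We use the following notation for the
two cases. In both, $N>n$.

\emph{The circle.} Here $n\ge1$, and $V_d$ is the real span of $\cos(kx/2)$
and $\sin(kx/2)$ for $0\le k\le d$, $k\equiv d\pmod 2$. Thus
$p(x+2\pi)=(-1)^dp(x)$ for $p\in V_d$. The nodes are
$0=\alpha_0<\dots<\alpha_{N-1}<2\pi$, extended by
$\alpha_{k+N}=\alpha_k+2\pi$. Put $M=N$ and $s(x)=2\sin(x/2)$. Nodes, gaps,
and zeros are always counted modulo $2\pi$.

\emph{The interval.} Here $n\ge2$, and $V_d$ is the space of real polynomials
of degree at most $d$. The nodes are $-1=\alpha_0<\dots<\alpha_{N-1}=1$. Put
$M=N-1$ and $s(x)=x$.

In each case there are $M\ge2$ gaps $G_j=(\alpha_j,\alpha_{j+1})$,
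$0\le j<M$, and the vector $\alpha=(\alpha_1,\dots,\alpha_{M-1})$ of free
nodes ranges over an open simplex $\A\subset\R^{M-1}$. Define
\begin{equation}
L(x)=\max\{p(x):\ p\in V_n,\ |p(\alpha_k)|\le1\text{ for all }k\},
\qquad
K_j(\alpha)=\sup_{x\in G_j}L(x).
\end{equation}
So $\max_jK_j(\alpha)$ is the best constant in the inequality which bounds
$\|p\|$ by the largest value of $|p|$ at the nodes.

\begin{theorem}\label{thm:main}
The following hold on the circle and on the interval.
\begin{enumerate}
\item If $\alpha,\beta\in\A$ and $K_j(\alpha)\le K_j(\beta)$ for all $j$,
then $\alpha=\beta$.
\item There is exactly one $\alpha^*\in\A$ for which all the $K_j$ have the
same value~$K^*$.
\item If $\alpha\ne\alpha^*$ then
$\min_jK_j(\alpha)<K^*<\max_jK_j(\alpha)$.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:proof}.

To deduce Theorem~\ref{thm:circle}, rotate $S$ so that
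$S=\{e^{i\alpha_k}\}$. Every $p\in V_n$ has the form $e^{-inx/2}P(e^{ix})$
with $\deg P\le n$. Conversely, given such a $P$ and $|c|=1$, the function
$\Re\big(ce^{-inx/2}P(e^{ix})\big)$ lies in $V_n$, and we can choose $c$ so
that it equals $|P(e^{ix})|$ at a prescribed point. Hence
$C(S,n)=\max_jK_j(\alpha)$. For equally spaced nodes all the $K_j$ are equal
by symmetry, so these nodes are $\alpha^*$, and part~(3) gives the result.

On the interval, $K^*$ is the smallest possible constant among all sets of
$N$ points in $[-1,1]$. Indeed, a set which omits an endpoint can be stretched
affinely to include both, and this does not increase the constant.

For an example take $n=2$ and the four nodes $\pm1,\pm a$. The maximum in the
middle gap is $1+2a^2/(1-a^2)$, and in each outer gap it is
$1+(1-a)^2/(4+4a)$. These agree when $8a^2=(1-a)^3$. So the best choice is
$a=\sqrt5-2$, and $K^*=\sqrt5/2$.

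\subsection{Entire functions of exponential type}
The Bernstein space $B_\sigma$ consists of the entire functions of
exponential type at most $\sigma$ which are bounded on $\R$. For
$\Lambda\subset\R$, let $C(\Lambda,B_\sigma)\in[1,\infty]$ be the least
constant such that $\|f\|\le C(\Lambda,B_\sigma)\|f\|_\Lambda$ for all
$f\in B_\sigma$. The lower density of $\Lambda$ is
$$
D^-(\Lambda)=\liminf_{r\to\infty}\ \inf_{x\in\R}
\frac{\#(\Lambda\cap[x,x+r))}{r}.
$$

Beurling~\cite{Beu} showed that for a uniformly discrete set the constant is
finite exactly when $D^-(\Lambda)>\sigma/\pi$. Olevskii and
Ulanovskii~\cite{OU} showed that it grows at least logarithmically as the
density decreases to the critical value. We identify a minimizer at every
density.

\begin{theorem}\label{thm:line}
If $\sigma>0$ and $D=D^-(\Lambda)$ is positive and finite, then
$$
C(\Lambda,B_\sigma)\ge C(D^{-1}\Z,B_\sigma).
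$$
\end{theorem}

This is proved in Section~\ref{sec:line}. For example, if $D=m\sigma/\pi$ with
an integer $m\ge2$, then testing with $\cos(\sigma x-\pi/2m)$ gives
$C(\Lambda,B_\sigma)\ge\sec(\pi/2m)$.

\section{The extremal polynomials}\label{sec:extremal}

We will use the following standard facts. The space $V_d$ has dimension
$d+1$, and a nonzero element has at most $d$ complex zeros, counted with
multiplicity. We have $V_dV_e\subset V_{d+e}$. If $p\in V_d$ vanishes at a
real point $y$, then $p(z)/s(z-y)\in V_{d-1}$. If $p\in V_n$, then $p'\in V_n$
on the circle and $p'\in V_{n-1}$ on the interval.

\subsection{Lebesgue functions}
For a set $I$ of $n+1$ nodes, which we identify with their indices, put
\begin{equation}\label{eq:lagrange}
\Omega(z)=\prod_{k\in I}s(z-\alpha_k),\qquad
\ell_k(z)=\frac{\Omega(z)}{\Omega'(\alpha_k)\,s(z-\alpha_k)},\qquad
\lambda_I=\sum_{k\in I}|\ell_k| .
\end{equation}
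Every $p\in V_n$ equals $\sum_{k\in I}p(\alpha_k)\ell_k$, so $L\le\lambda_I$.
Given a point $x$ of the circle or the interval, the function
\begin{equation}\label{eq:test}
\cos^n\frac{z-x}{2}\qquad\text{or}\qquad 1-\frac{(z-x)^2}{4},
\end{equation}
respectively, lies in $V_n$, equals $1$ at $x$, and has modulus less than $1$
at every other point. It follows that $\lambda_I(x)>1$ unless $x$ is a node
of $I$.

Let $\I_j$ be the family of those $I$ which contain $j$ and $j+1$. On the
circle we take the indices of such an $I$ in $\{j,\dots,j+N-1\}$. For
$I\in\I_j$, the function $\lambda_I$ agrees on $G_j$ with an element
$p_{j,I}$ of $V_n$, whose value at $\alpha_k$, $k\in I$, is the sign of
$\ell_k$ on $G_j$. This value is $1$ at both ends of $G_j$, and it alternates
as we move through $I$ away from $G_j$. Put
$$
K_{j,I}(\alpha)=\max_{G_j}p_{j,I}>1 .
$$

Say that $p$ \emph{zigzags} on an increasing list of points if the differences
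of its consecutive values are nonzero and alternate in sign. Let $y\in G_j$ be
a point where $p_{j,I}$ equals $K_{j,I}$. The \emph{list of $(j,I)$} consists
of $y$ and the $n-1$ nodes of $I$ other than $\alpha_j$ and $\alpha_{j+1}$,
continued periodically in the case of the circle. Along this list $p_{j,I}$
alternates in sign and has modulus at least $1$, so it zigzags there.

\begin{lemma}\label{lem:zigzag}
Let $I\in\I_j$ and $p=p_{j,I}$. Then $p$ does not zigzag on any list obtained
by adding two points (per period, on the circle) to the list of $(j,I)$.
Furthermore, the point $y$ is unique and $p''(y)<0$.
\end{lemma}

\begin{proof}
If $p$ zigzags on a list, then each entry with two neighbors gives a local
extremum of $p$ strictly between those neighbors. Different entries give
different extrema, because adjacent entries give a maximum and a minimum, and
nonadjacent entries give disjoint open intervals. An enlarged list would
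therefore give $n+2$ zeros of $p'$ on the circle, or $n$ zeros on the
interval. Both are too many.

If the maximum were attained twice in $G_j$, we could add to the list the
second maximum point and a lower point between the two. So $y$ is unique.

The entries of the original list other than $y$ give at least $n-1$ zeros of
$p'$ on the circle, and at least $n-3$ on the interval, all different
from~$y$. If $p''(y)=0$ then, since $y$ is a local maximum, it is a zero of
$p'$ of multiplicity at least $3$. Again there are too many zeros.
\end{proof}

By the lemma and the implicit function theorem, each $K_{j,I}$ is a smooth
function on $\A$.

The next lemma is the familiar description of the extremal polynomials by
alternation. See~\cite{APS} for the interval. We include the short proof.

\begin{lemma}\label{lem:extremal}
For each $j$ there is a $p_j\in V_n$, bounded by $1$ at all the nodes, such
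that $L=p_j$ on $G_j$. We have
\begin{equation}\label{eq:min}
K_j=\min_{I\in\I_j}K_{j,I},
\end{equation}
and $p_{j,I}=p_j$ for every $I$ which attains the minimum.
\end{lemma}

\begin{proof}
Fix $x\in G_j$ and let $p$ attain $L(x)$. By duality, $L(x)$ is the minimum of
$\sum|\nu_k|$ over all $\nu\in\R^N$ such that $q(x)=\sum\nu_kq(\alpha_k)$ for
every $q\in V_n$. Some minimizer has at most $n+1$ nonzero entries. For if
there are more, then a nonzero vector supported on those entries annihilates
$V_n$. In the direction of that vector the norm is locally linear, hence
constant, and we can move until an entry vanishes.

So $p(x)=\lambda_I(x)$ for some set $I$ of $n+1$ nodes. No $\ell_k(x)$
vanishes, so $p(\alpha_k)=\sgn\ell_k(x)$ for all $k\in I$. Hence $p=\lambda_I$
on the largest open interval about $x$ which is free of nodes of $I$. This
interval contains no node at all, since at such a node we would have
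$p=\lambda_I>1$. Thus $I\in\I_j$ and $p=p_{j,I}$. On $G_j$ we have
$p\le L\le\lambda_I=p$, so we take $p_j=p$. Since $L\le\lambda_{I'}$ for every
$I'$, we also get~\eqref{eq:min}.

Finally, suppose $K_{j,I'}=K_j$. At the point of $G_j$ where $p_j$ is largest
we then have $p_j=\lambda_{I'}$. As before, this forces $p_j$ to agree with
$p_{j,I'}$ at the nodes of $I'$, and so everywhere.
\end{proof}

We call $I$ \emph{active} for $j$ if it attains the minimum
in~\eqref{eq:min}, and we write $x_j$ for the unique point of $G_j$ at which
$p_j=K_j$.

\subsection{Comparing two gaps}
We need the sign of $p_j'$ at the peak $x_i$ of another gap. It can be read
off from the values of $p_j$ at the two ends of that gap. The argument is the
one behind the Hermite--Kakeya theorem on interlacing zeros.

\begin{lemma}\label{lem:compare}
For all $i$ and $j$,
$$
\sgn p_j'(x_i)=\sgn\big(p_j(\alpha_{i+1})-p_j(\alpha_i)\big),
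$$
and both sides vanish only if $p_j=\pm p_i$.
\end{lemma}

\begin{proof}
Let $f=p_j/p_i$. If $f$ is constant then it is $\pm1$, because $p_i$ and $p_j$
both have maximum modulus $1$ on the nodes. In that case both sides vanish.
So suppose $f$ is not constant.

We claim that $p_j-\theta p_i$ has only real zeros when $\theta$ is real and
$\theta\ne\pm1$. Let $I$ be active for $j$. At the $n$ nodes of
$I\setminus\{j\}$, continued periodically on the circle, $p_j$ is alternately
$\pm1$, while $|p_i|\le1$. If $|\theta|<1$ then $p_j-\theta p_i$ alternates in
sign at these nodes. On the circle this gives $n$ real zeros. On the interval
it gives $n-1$, and a remaining zero must also be real. If $|\theta|>1$ we
exchange the roles of $i$ and $j$. This proves the claim.

The function $f$ is analytic near the closure of $G_i$, where $p_i\ge1$.
Suppose $f'(x)=0$ for some $x\in G_i$. Then $f-f(x)=\pm u^m$ near $x$, where
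$m\ge2$ and $u$ is a local coordinate which is real on the real axis. Taking
$u=\ve e^{i\pi/m}$ with small $\ve>0$, we find a nonreal point at which $f$
has a real value other than $\pm1$. This contradicts the claim.

So $f'$ has a constant nonzero sign on $G_i$. The lemma follows, because
$f'(x_i)=p_j'(x_i)/K_i$ and $f=p_j$ at both ends of $G_i$.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $I$ be active for $j$, and let $i\ne j$, with $j<i<j+N$ on the circle. If
$m$ nodes of $I$ lie between $x_j$ and $x_i$, then
\begin{equation}\label{eq:signs}
(-1)^m(x_i-x_j)\,p_j'(x_i)\ge0 .
\end{equation}
The inequality is strict if $|i-j|=1$.
\end{lemma}

\begin{proof}
By reflection we may assume $i>j$. Put $q=(-1)^{m-1}p_j$. Let $t$ be the last
point of the list of $(j,I)$ to the left of $x_i$, and let $t'$ be the next
point of the list, if there is one. Then $t\le\alpha_i$ and $q(t)\ge1$, while
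$t'\ge\alpha_{i+1}$ and $q(t')\le-1$.

If~\eqref{eq:signs} fails then $q'(x_i)>0$, and Lemma~\ref{lem:compare} gives
$$
q(t)\ge1\ge q(\alpha_{i+1})>q(\alpha_i)\ge-1\ge q(t').
$$
In particular $t<\alpha_i$ and $\alpha_{i+1}<t'$. So $p_j$ still zigzags after
$\alpha_i$ and $\alpha_{i+1}$ are added to the list, contrary to
Lemma~\ref{lem:zigzag}.

If $p_j'(x_{j+1})=0$ then $p_j=p_{j+1}$ by Lemma~\ref{lem:compare}, since both
equal $1$ at $\alpha_{j+1}$. Then we can add $\alpha_{j+1}$ and $x_{j+1}$ to
the list, which gives the same contradiction.
\end{proof}

\section{Moving the nodes}\label{sec:moving}

We now compute the first-order effect of moving each free node $\alpha_k$ with
velocity $v_k$. The fixed nodes have velocity $0$, and on the circle
$v_{k+N}=v_k$.

\subsection{The first variation is an average}
Call an $M\times M$ matrix $Q$ an \emph{averaging matrix} if
$$
(Qw)_j=\sum_{i\ne j}m_{ji}(w_i-w_j),\qquad m_{ji}\ge0,
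$$
and if $m_{ji}>0$ whenever $i$ is a \emph{neighbor} of $j$. By this we mean
$i\equiv j+1\pmod M$ on the circle, and $i=j\pm1$ on the interval. The
conditions on a row are preserved by positive multiples and by convex
combinations. Note that $Qw$ depends only on the class of $w$ in
$\R^M/\R\one$, where $\one=(1,\dots,1)$.

\begin{proposition}\label{prop:variation}
For each $\alpha\in\A$ there is a linear isomorphism
$W\colon\R^{M-1}\to\R^M/\R\one$ with the following property. If $I_j$ is
active for $j$, for each $j$, then there is an averaging matrix $Q$ such that
$$
dK_{j,I_j}(v)=(QWv)_j\qquad\text{for all $j$ and all $v\in\R^{M-1}$}.
$$
\end{proposition}

The important point is that $W$ does not depend on the choice of active sets.

\begin{proof}
We first construct $W$. Put
$$
E(z)=\prod_{k=0}^{N-1}s(z-\alpha_k),\qquad X(z)=\prod_{i=0}^{M-1}s(z-x_i).
$$
If $r\in V_{M-2}$ then $\sum_ir(x_i)/X'(x_i)=0$ by the residue theorem.
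Indeed, on the interval $r/X=O(|z|^{-2})$, and on the circle $r/X$ has period
$2\pi$ and tends to $0$ as $\Im z\to\pm\infty$. Both $E(x_i)$ and $X'(x_i)$
alternate in sign with $i$. So, with $c_i=|E(x_i)/X'(x_i)|>0$, we have
\begin{equation}\label{eq:relation}
\sum_{i=0}^{M-1}c_i\,\frac{r(x_i)}{E(x_i)}=0\qquad(r\in V_{M-2}).
\end{equation}

Define $w=Wv$ by requiring
\begin{equation}\label{eq:W}
\sum_{k=1}^{M-1}v_k\,\frac{r(\alpha_k)}{E'(\alpha_k)}
=\sum_{i=0}^{M-1}w_i\,c_i\,\frac{r(x_i)}{E(x_i)}
\qquad\text{for all } r\in V_{M-2}.
\end{equation}
Evaluations at any $M-1$ distinct points form a basis of the dual of
$V_{M-2}$. So the left side identifies $\R^{M-1}$ with that dual. The right
side maps $\R^M$ onto the dual, and by~\eqref{eq:relation} its one-dimensional
kernel is $\R\one$. Thus $W$ is well defined and is an isomorphism.

Now fix $j$, let $I=I_j$, and use the notation~\eqref{eq:lagrange}. The values
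$p_{j,I}(\alpha_k)=\pm1$, $k\in I$, do not change as the nodes move. So the
variation of $p_{j,I}$ takes the value $-v_kp_j'(\alpha_k)$ at $\alpha_k$.
Since $p_j'(x_j)=0$, we obtain
\begin{equation}\label{eq:dK}
dK_{j,I}(v)=-\sum_{k\in I}v_k\,p_j'(\alpha_k)\,\ell_k(x_j).
\end{equation}

Consider
$$
\rho(z)=\frac{\Omega(x_j)\,p_j'(z)}{\Omega(z)\,s(z-x_j)},
$$
which on the circle has period $2\pi$. It is regular at $x_j$ and at the nodes
outside $I$, and its residue at $\alpha_k$, $k\in I$, is
$-p_j'(\alpha_k)\ell_k(x_j)$. We have $E/\Omega\in V_{N-n-1}$, and
$p_j'(z)/s(z-x_j)$ lies in $V_{n-1}$ on the circle and in $V_{n-2}$ on the
interval. In both cases $r=E\rho$ lies in $V_{M-2}$.

For this $r$, the left side of~\eqref{eq:W} is~\eqref{eq:dK}.
Using~\eqref{eq:relation} we conclude that
$$
dK_{j,I}(v)=\sum_ic_i\,\rho(x_i)\,w_i
=\sum_{i\ne j}c_i\,\rho(x_i)\,(w_i-w_j).
$$
With $i$ and $m$ as in Lemma~\ref{lem:signs}, the ratio
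$\Omega(x_j)/\Omega(x_i)$ has sign $(-1)^m$, and $s(x_i-x_j)$ has the sign of
$x_i-x_j$. So that lemma says that $\rho(x_i)\ge0$, with strict inequality
when $i$ is a neighbor of $j$.
\end{proof}

\subsection{Some maxima rise and some fall}
Averaging matrices obey a maximum principle.

\begin{lemma}\label{lem:max}
If $Q$ is an averaging matrix and $w$ is not constant, then $Qw$ has a
negative entry and a positive entry.
\end{lemma}

\begin{proof}
The set of indices at which $w$ is largest is a proper subset, so it contains
an index $j$ with a neighbor outside the set. Then $(Qw)_j<0$. Applying this
to $-w$ gives a positive entry.
\end{proof}

From now on it is convenient to use
$$
F_j=\log(K_j-1),\qquad F_{j,I}=\log(K_{j,I}-1),\qquad F=(F_0,\dots,F_{M-1}).
$$
Proposition~\ref{prop:variation} holds with $F$ in place of $K$, because this
only multiplies each row of $Q$ by a positive number.

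By~\eqref{eq:min}, $F_j$ is the minimum of finitely many smooth functions, so
it is locally Lipschitz. If $\gamma(t)$ is a Lipschitz path in $\A$, then for
almost every $t$,
\begin{equation}\label{eq:chain}
\frac{d}{dt}F_j(\gamma(t))=dF_{j,I}(\gamma'(t))
\qquad\text{whenever $I$ is active for $j$ at $\gamma(t)$}.
\end{equation}
To see this, take $t$ at which $\gamma$ and $F\circ\gamma$ are differentiable.
The function $(F_{j,I}-F_j)\circ\gamma$ is nonnegative and vanishes at $t$, so
its derivative vanishes there.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that the differences of the $F_j$ are global coordinates on
$\A$. The theorem then follows by moving along a straight line in those
coordinates.

\subsection{The gap maxima determine the nodes}
Let $\Phi(\alpha)$ be the class of $F(\alpha)$ in $\R^M/\R\one$. On this space
we use the norm $\osc u=\max_ju_j-\min_ju_j$.

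\begin{proposition}\label{prop:homeo}
The map $\Phi\colon\A\to\R^M/\R\one$ is a homeomorphism, and its inverse is
locally Lipschitz.
\end{proposition}

\begin{proof}
The local part is the argument of Clarke's inverse function
theorem~\cite{Cl}. Fix $\alpha\in\A$, and let $\Gamma_j$ be the convex hull of
the differentials $dF_{j,I}$ at $\alpha$, as $I$ runs over the active sets
for~$j$. Choose any $g_j\in\Gamma_j$ for each $j$. By
Proposition~\ref{prop:variation} there is an averaging matrix $Q$ with
$g_j(v)=(QWv)_j$. By Lemma~\ref{lem:max} the vector $(g_j(v))_j$ is not
constant if $v\ne0$. The sets $\Gamma_j$ are compact, so there is a $c>0$ with
\begin{equation}\label{eq:lower}
\osc\,(g_j(v))_j\ge3c\,|v|
\end{equation}
for all such choices and all $v$.

Take a ball about $\alpha$ so small that, at each of its points, every active
set is also active at $\alpha$, and the corresponding differential $dF_{j,I}$
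is within $c$ of its value at $\alpha$. Let $\beta$ and $\beta+v$ lie in the
ball. Integrating~\eqref{eq:chain} along the segment between them, and using
the convexity of $\Gamma_j$, we find $g_j\in\Gamma_j$ such that
$$
|F_j(\beta+v)-F_j(\beta)-g_j(v)|\le c\,|v| .
$$
With~\eqref{eq:lower} this gives $\osc\,(F(\beta+v)-F(\beta))\ge c\,|v|$. The
domain and the target of $\Phi$ both have dimension $M-1$. By invariance of
domain, $\Phi$ is a local homeomorphism with Lipschitz local inverses.

Next we show that $\Phi$ is proper. Let $K=\max_jK_j$. Some gap has length at
least $2/M$. Using~\eqref{eq:test} at its midpoint, we get $K\ge1+c_0$, where
$c_0>0$ depends only on $n$ and $N$. On the other hand $\|p_j\|\le K$, so
$\|p_j''\|\le c_1K$, where $c_1$ depends only on $n$. Since $p_j-1$ vanishes
at both ends of $G_j$,
$$
K_j-1\le\tfrac18c_1K\,|G_j|^2 .
$$
Combining these,
$$
e^{-\osc F}\le\frac{K_j-1}{K-1}\le\frac{c_1(1+c_0)}{8c_0}\,|G_j|^2 .
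$$
So a bound for $\osc F$ gives a lower bound for every gap, and confines
$\alpha$ to a compact subset of $\A$.

A proper local homeomorphism between connected manifolds is a covering map.
The target is simply connected, so $\Phi$ is a homeomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part~(2) holds with $\alpha^*=\Phi^{-1}(0)$. Part~(3) follows by applying
part~(1) to $\alpha$ and $\alpha^*$ in both orders. It remains to prove
part~(1).

Let $u=F(\beta)-F(\alpha)$, so that all entries of $u$ are nonnegative. If $u$
is constant then $\Phi(\alpha)=\Phi(\beta)$, and so $\alpha=\beta$. Suppose
that $u$ is not constant. By Proposition~\ref{prop:homeo},
$$
\gamma(t)=\Phi^{-1}\big(\Phi(\alpha)+tu\big),\qquad0\le t\le1,
$$
is a Lipschitz path from $\alpha$ to $\beta$. Along this path
$$
F(\gamma(t))=F(\alpha)+tu+h(t)\one,
$$
where $h$ is Lipschitz and $h(0)=h(1)=0$.

By~\eqref{eq:chain} and Proposition~\ref{prop:variation}, for almost every $t$
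there are an averaging matrix $Q$ and a vector $w$ such that
$$
u+h'(t)\one=Qw .
$$
The left side is not zero, so $w$ is not constant. By Lemma~\ref{lem:max}, the
left side has a negative entry. The entries of $u$ are nonnegative, so
$h'(t)<0$. As this holds for almost every $t$, we get $h(1)<h(0)$, a
contradiction. \qed

\section{Nodes on a line}\label{sec:line}

To prove Theorem~\ref{thm:line} we replace $\Lambda$ by a periodic set and
apply Theorem~\ref{thm:circle}. It is not enough to repeat a long piece of
$\Lambda$, because the constant could become larger where two pieces are
joined. We need a periodic set which resembles some part of $\Lambda$ near
every point.

\subsection{A periodic model}
Let $D=D^-(\Lambda)<\infty$ and $\delta>0$. Put $b_k=1$ if $\Lambda$ meets
$[k\delta,(k+1)\delta)$, and $b_k=0$ otherwise.

\begin{lemma}\label{lem:periodic}
For every $\ve>0$ and every positive integer $R$ there is a periodic sequence
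$(\tilde b_k)$ of zeros and ones in which the proportion of ones is at most
$(D+\ve)\delta$, and in which every block of $2R+1$ consecutive terms also
occurs in $(b_k)$.
\end{lemma}

\begin{proof}
Form a finite directed graph whose vertices are the blocks of length $2R+1$
occurring in $(b_k)$, with an edge from the block centered at $k$ to the block
centered at $k+1$, for every $k$. Give each vertex a weight equal to its
central term minus $(D+\ve)\delta$.

There are arbitrarily large $r$ for which some interval of length $r$ contains
at most $(D+\ve/2)r$ points of $\Lambda$. The cells $[k\delta,(k+1)\delta)$
inside such an interval give a walk of weight at most
$$
(D+\ve/2)r-(D+\ve)(r-2\delta),
$$
which tends to $-\infty$ with $r$. Every walk splits into cycles and a path
without repeated vertices, and the weight of the path is bounded. So some
cycle has negative weight. Its central terms, repeated periodically, form the
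required sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}
We may assume that $C=C(\Lambda,B_\sigma)$ is finite. Fix $0<\tau<\sigma$ and
$0<\ve<1/C$. Apply Lemma~\ref{lem:periodic} with $\delta=\ve/\sigma$ and
$R\ge((\sigma-\tau)\delta\ve)^{-1}$, and let $S=\{k\delta:\tilde b_k=1\}$. Let
$T$ be a large multiple of a period of $S$.

Suppose $H$ is a trigonometric polynomial of period $T$ with frequencies in
$[-\tau,\tau]$. Choose $x_0$ with $|H(x_0)|=\|H\|$, say
$x_0\in[k_0\delta,(k_0+1)\delta)$. Translating $\Lambda$ by a multiple of
$\delta$ does not change $C$, so we may assume that $b_k=\tilde b_k$ for
$|k-k_0|\le R$. The function
$$
f(x)=H(x)\,\frac{\sin((\sigma-\tau)(x-x_0))}{(\sigma-\tau)(x-x_0)}
$$
belongs to $B_\sigma$, and $\|f\|=\|H\|$.

Let $\lambda\in\Lambda$ lie in the $k$th cell. If $|k-k_0|\le R$ then
$\lambda$ is within $\delta$ of $S$, and Bernstein's inequality
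$\|H'\|\le\tau\|H\|$ gives $|f(\lambda)|\le\|H\|_S+\ve\|H\|$. Otherwise
$|\lambda-x_0|\ge R\delta$, and so $|f(\lambda)|\le\ve\|H\|$. Thus
$\|H\|\le C(\|H\|_S+\ve\|H\|)$, that is,
\begin{equation}\label{eq:periodic}
\|H\|\le\frac{C}{1-\ve C}\,\|H\|_S .
\end{equation}

This remains true if we add points to $S$ so that it has exactly
$N=\lceil(D+\ve)T\rceil$ points per period $T$. The functions $H$ are exactly
the functions $z^{-n/2}P(z)$, where $z=e^{2\pi ix/T}$,
$n=2\lfloor\tau T/2\pi\rfloor$, and $\deg P\le n$. No nonzero $H$ vanishes on
$S$, so $N>n$. By Theorem~\ref{thm:circle}, inequality~\eqref{eq:periodic}
also holds with $(T/N)\Z$ in place of $S$.

Now let $g$ be a Schwartz function with spectrum in $[-\tau,\tau]$. By Poisson
summation we may take $H(x)=\sum_{m\in\Z}g(x+mT)$. As $T\to\infty$ we have
$T/N\to1/(D+\ve)$, and the supremum of $|H-g|$ over $[-T/2,T/2]$ tends to $0$.
Also, $\|g\|_{a\Z}$ is a continuous function of $a>0$. Letting $T\to\infty$
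and then $\ve\to0$ gives
\begin{equation}\label{eq:schwartz}
\|g\|\le C\,\|g\|_{D^{-1}\Z}.
\end{equation}
Since $\tau$ was arbitrary, this holds for every Schwartz function whose
spectrum is a compact subset of $(-\sigma,\sigma)$.

It remains to pass to all of $B_\sigma$. Fix $x\in\R$. By~\eqref{eq:schwartz}
and the Hahn--Banach theorem in $c_0(\Z)$, there are numbers $\nu_k$ with
$\sum|\nu_k|\le C$ such that
$$
g(x)=\sum_k\nu_k\,g(k/D)
$$
for all such $g$. Take a Schwartz function $\psi$ with $\psi(0)=1$ and
spectrum in $[-\sigma/2,\sigma/2]$. If $f\in B_\sigma$ and $0<\eta<1$, then
$g(t)=f((1-\eta)t)\,\psi(\eta t)$ is a Schwartz function with spectrum in
$[-(1-\eta/2)\sigma,(1-\eta/2)\sigma]$. Letting $\eta\to0$, dominated
convergence gives $f(x)=\sum\nu_kf(k/D)$. Hence
$|f(x)|\le C\|f\|_{D^{-1}\Z}$, as required. \qed

\end{document}
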